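\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\G}{\ensuremath{\operatorname{G_2}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\ph}{\varphi}
\newcommand{\tph}{\tilde\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Lie}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{Abel-Jacobi images for \G-manifolds: \\
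Lagrangian sections and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karigiannis and Leung showed that associative cycles, coassociative cycles and deformed Donaldson-Thomas connections have isotropic Abel-Jacobi images in the universal intermediate Jacobian of a compact \G-manifold. They asked when these images are Lagrangian. We prove that for a very general torsion-free \G-structure the image is a {\em Lagrangian section} near every cycle, with no transversality hypothesis. For every torsion-free structure, the infinitesimal image is Lagrangian.

We also show that special structures must be excluded. We construct associative submanifolds of $K3\times T^3$, and coassociative cycles in a compact manifold with holonomy exactly \G, near which the image has less than half the dimension.
\end{abstract}

\section{Introduction} \label{introsec}

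The Abel-Jacobi map sends the curves on a family of Calabi-Yau threefolds to an isotropic subset of the family of intermediate Jacobians~\cite{DM}. Karigiannis and Leung~\cite{KL} found the analogous picture for a compact \G-manifold $M$. They built a symplectic torus bundle $\cJ$ over the moduli space $\cM$ of torsion-free \G-structures, and Abel-Jacobi maps to $\cJ$ from the universal moduli spaces of three kinds of cycles. They proved that the images are {\em isotropic}.

They also observed that the images are Lagrangian in transverse situations, asked exactly when they are half-dimensional, and suggested that for associative cycles this might always be so~\cite[Sections 5.2 and 5.3]{KL}. Transversality can be arranged by perturbing among closed or coclosed \G-structures~\cite{Ga, J3, KY}. However, such perturbations leave the finite-dimensional space $\cM$ over which $\cJ$ is defined. Later work on $\cM$, such as~\cite{GY, La}, has concerned the potential and the Yukawa coupling, and we know of no further progress on the Lagrangian question. Here we answer it positively for very general structures and negatively for special ones. The contents are as follows.

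Section~\ref{reviewsec} fixes conventions and proves two lemmas on families of torsion-free \G-structures.

In Section~\ref{ajsec} we prove our main result, Theorem~\ref{mainthm}. There is a countable union $\Sigma\subset\cM$ of compact sets of measure zero with the following property. Over $\cM\setminus\Sigma$, {\em every} cycle deforms to all nearby torsion-free structures, and the Abel-Jacobi image near it is a real analytic Lagrangian section of $\cJ$. The cycle may be obstructed and its moduli space may be singular. At all points of $\cM$, we show that the Zariski tangent space maps onto a Lagrangian subspace, and we determine exactly when the Abel-Jacobi map is a Lagrangian immersion. We use generating functions in the sense of H\"ormander~\cite{Ho}. The argument is modelled on the description of relative Hilbert schemes as critical loci, due to Clemens~\cite{Cl}, and on the usual countability argument for very general varieties.

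In Section~\ref{assocsec} we show that the suggestion of~\cite{KL} fails for \G-manifolds in general. Theorem~\ref{assocthm} gives an associative submanifold of $K3\times T^3$ near which the image has dimension at most $35$, whereas $b_3=67$. Donagi and Markman~\cite{DM} had already remarked that the corresponding expectation for Calabi-Yau threefolds has counterexamples.

Section~\ref{coassocsec} shows that the failure is not caused by reduced holonomy. Theorem~\ref{coassocthm} gives a coassociative cycle in a Joyce manifold with holonomy \G\ near which the image has dimension at most $10$, whereas $b_3=18$. A finite symmetry forces the first order obstruction to vanish in certain directions, and a pole produced by the Eguchi-Hanson metric shows that the second order obstruction does not. Calibrated submanifolds of Joyce manifolds have been constructed before in~\cite{DPW, Gu}, and~\cite{DPW} also makes use of finite symmetries.

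The cycles in both counterexamples are disconnected, as the definitions in~\cite{KL} allow. We have not found an {\em associative} counterexample with full holonomy. Section~\ref{conclusionsec} lists this and the other remaining questions.

\section{Review of \G-structures} \label{reviewsec}

Throughout, $M$ is a compact connected $7$-manifold and $n=b_3(M)$. We use the orientation convention of~\cite{J1}, which is opposite to that of~\cite{KL}. This changes the sign of the dual $4$-form and exchanges self-dual with anti-self-dual forms.

For a positive $3$-form $\ph$ we write $\psi=\Theta(\ph)=\ast\ph$. The derivative of $\Theta$ at $\ph$ is
\begin{equation*}
\star=\ast\left(\tfrac43\pi_1+\pi_7-\pi_{27}\right),
\end{equation*}
and $\xi\wedge\star\eta=\eta\wedge\star\xi$. The structure is torsion-free if $d\ph=0=d\psi$. The linearized equations are $d\xi=0=d\star\xi$.

Let $(\omega_1,\omega_2,\omega_3)$ be a hyperK\"ahler triple on a $4$-manifold $X$, and let $(\theta,w)$ be coordinates on $\R^3=\R\times\C$. Put $\omega=\frac i2dw\wedge d\bar w+\omega_1$ and $\Omega=\omega_2+i\omega_3$. Then
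\begin{equation} \label{producteq}
\ph=d\theta\wedge\omega+\re(dw\wedge\Omega),\qquad
\psi=\tfrac12\omega^2-d\theta\wedge\im(dw\wedge\Omega)
\end{equation}
is a torsion-free \G-structure on $\R^3\times X$. After rotating the triple, any unit vector of $\R^3$ can serve as $\del_\theta$.

\begin{thm}[Joyce~{\cite[Section 10.4]{J1}}] \label{slicethm}
Let $\ph$ be torsion-free. The nearby torsion-free structures $\ph'$ with $\pi_7(d^*\ph')=0$ form a slice for the action of $\mathrm{Diff}_0(M)$. The implicit function theorem parametrizes them as $\ph_x$, where $x=[\ph_x]$ lies in an open set $B\subset H^3(M,\R)$, and the derivative of $\ph_x$ at the centre is harmonic. The solutions of the linearized equations are the sums of a harmonic form and a Lie derivative $\Lie_V\ph$.
\end{thm}

Since the metric is Einstein, $M$ has a real analytic atlas in which the metric and the parallel form $\ph$ are analytic~\cite{DK}.

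\begin{lemma} \label{analyticlemma}
After shrinking $B$, the form $\ph_x(p)$ is real analytic in $(x,p)\in B\times M$.
\end{lemma}
\begin{proof}
The map $\Theta$ is analytic on H\"older spaces. Hence $x\mapsto\xi=\ph_x-\ph$ is analytic with values in $C^{k,\alpha}$, and extends holomorphically to complex $x$. As a function of $(x,p)$ the extension solves
\begin{equation*}
\bar\del_x\xi=0,\qquad d\xi=0,\qquad \pi_7d^*\xi=0,\qquad d\Theta(\ph+\xi)=0.
\end{equation*}
At $\xi=0$ this system has injective symbol. This is clear for a covector with nonzero $x$-component. For a unit covector $\zeta$ on $M$, the second and third equations give $\xi=\zeta\wedge\beta$ with $\zeta\hk\beta=0$ and $\beta\in\Lambda^2_{14}$. Then $\xi\in\Lambda^3_{27}$, and the last equation gives $\beta=\zeta\hk\xi=0$. Applying the adjoint of the linearization at $\xi=0$, we obtain an analytic second order system which is elliptic for small $\xi$. Its solutions are analytic~\cite{Mo}.
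\end{proof}

The second lemma corrects approximate solutions of the linearized equations, with an estimate that does not depend on $M$.

\begin{lemma} \label{correctionlemma}
Let $\ph$ be torsion-free, let $\xi$ be a closed $3$-form, and let $e$ be a $4$-form with $d\star\xi=de$. Let $\gamma$ be the $L^2$ projection of $\ast e$ onto the exact forms. Then
\begin{equation*}
d\star(\xi+\gamma)=0,\qquad d^*(\gamma-\ast e)=0,\qquad \|\gamma\|_{L^2}\le\|e\|_{L^2}.
\end{equation*}
\end{lemma}
\begin{proof}
Only the first claim needs proof. For any vector field $V$, the forms $\Lie_V\ph=d(V\hk\ph)$ and $\Lie_V\psi$ are exact, so
\begin{equation*}
\langle\gamma,\Lie_V\ph\rangle_{L^2}=\int_M\Lie_V\ph\wedge e=\int_M\Lie_V\ph\wedge\star\xi=\int_M\xi\wedge\Lie_V\psi=0.
\end{equation*}
Thus $d^*\gamma\in\Omega^2_{14}$. The Green operator preserves types, so $\gamma$ is the differential of a coclosed form in $\Omega^2_{14}$. Such a differential lies in $\Omega^3_{27}$ by~\cite[Section 5.2]{Br}. Hence $\star\gamma=-\ast\gamma$, and $d\star(\xi+\gamma)=d\ast(\ast e-\gamma)=0$.
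\end{proof}

\section{Abel-Jacobi maps and generating functions} \label{ajsec}

\subsection{Cycles and their functionals}

For a unitary connection $A$ on a line bundle, $F_A$ will denote $\frac i{2\pi}$ times the curvature.

\begin{defn} \label{cycledefn}
A {\em cycle} for $\ph$ is an object of one of the following kinds.
\begin{itemize}
\item[(A)] A closed embedded associative submanifold $N$.
\item[(C)] A closed embedded coassociative submanifold $L$, together with a connection $A$ on a line bundle over $L$ such that $F_A$ is anti-self-dual.
\item[(D)] A connection $A$ on a line bundle over $M$ with $F_A\wedge\psi-\frac16F_A^3=0$.
\end{itemize}
Fix one of the three kinds. The {\em universal moduli space} $\cN$ consists of the pairs $(x,c)$, where $x\in B$ and $c$ is a cycle for $\ph_x$ up to gauge. We write $\pi:\cN\to B$ for the projection.
\end{defn}

The cycles of~\cite{KL} may carry bundles of higher rank. In case (A) the flat connection enters neither the equation for $N$ nor the Abel-Jacobi map, and in case (C) only the determinant line bundle enters. So the restriction to rank one matters only in case (D).

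Fix a base configuration and join it to $c$ by a path, which we denote by a bar. In the three cases, the Chern-Simons type functional $\Phi(x,c)$ of~\cite{KL} is, up to a constant factor and terms independent of $c$,
\begin{equation*}
\int_{\bar N}\psi_x,\qquad \int_{\bar L}F_{\bar A}\wedge\ph_x,\qquad
\int_{[0,1]\times M}\left(\tfrac12F_{\bar A}^2\wedge\psi_x-\tfrac1{24}F_{\bar A}^4\right).
\end{equation*}
In case (C) we use $[\ph_x]\in H^3$ as coordinate on $B$, and in cases (A) and (D) we use $[\psi_x]\in H^4$. Poincar\'e duality then identifies the cotangent spaces of $B$ with $H^4$ or $H^3$. The universal intermediate Jacobian $\cJ$ is the quotient of $T^*\cM$ by the integral lattice, with its canonical symplectic form. The {\em Abel-Jacobi map} is
\begin{equation*}
\nu(x,c)=\big(x,\del_x\Phi(x,c)\big).
\end{equation*}
For example, in case (A) it sends $N$ to the functional $D\mapsto\int_{\bar N}D$ on $H^4$. Our statements are local, so we lift $\nu$ to $T^*B$, and torsion in cohomology plays no role.

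\begin{rmk} \label{choicermk}
Changing the base configuration, or pulling back $\ph_x$ by diffeomorphisms depending on $x$, changes $\Phi$ by a function of $x$ alone. This translates $\nu$ by an exact $1$-form on $B$, which affects none of our statements. In the definition of $\nu$, a class $D$ is represented by the corresponding derivative of $\psi_x$ or $\ph_x$, as in the isotropy proofs of~\cite{KL}. Harmonic representatives differ from these by Lie derivatives. By Stokes' theorem and the cycle equations, using them would only translate $\nu$ by a $1$-form on $B$.
\end{rmk}

\subsection{Finite-dimensional models}

Let $K$ be the space of infinitesimal deformations, modulo gauge, of a cycle $c_0$ for the fixed structure $\ph_{x_0}$. Its elements are normal vector fields $v$, pairs $(v,a)$, or $1$-forms $a$. The derivative of $\nu$ along $K$ is the {\em infinitesimal Abel-Jacobi map} $\lambda:K\to T^*_{x_0}B$. On a harmonic form $D$ it is given in the three cases by
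\begin{equation} \label{lambdaeq}
\int_Nv\hk D,\qquad \int_L\big(a\wedge D+F_A\wedge(v\hk D)\big),\qquad \int_Ma\wedge F_A\wedge D.
\end{equation}

Descriptions of calibrated moduli as critical loci are well known (see~\cite{J3}, for example). We need one which is analytic in $x$.

\begin{prop} \label{modelprop}
The space $K$ is finite-dimensional. There is a real analytic function $W(x,u)$ near $(x_0,0)\in B\times K$, with $\del_uW=0$ and $\del_u^2W=0$ at $(x_0,0)$, such that a neighbourhood of $(x_0,c_0)$ in $\cN$ is identified with
\begin{equation*}
Z=\{(x,u):\del_uW=0\},\qquad\text{and}\qquad \nu(x,u)=(x,\del_xW).
\end{equation*}
Moreover $\lambda=\del_x\del_uW(x_0,0)$.
\end{prop}
\begin{proof}
Up to reparametrization and gauge, the nearby configurations are parametrized by small $C^{1,\alpha}$ sections $\xi$. Here $\xi$ is $v$, $(v,a)$ or $a$, where $v$ is a normal field and $a$ is a {\em coclosed} $1$-form. The first variations of $\Phi$ are
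\begin{equation*}
\int_N\dot v\hk\psi,\qquad \int_L\big(\dot a\wedge\ph+F_A\wedge(\dot v\hk\ph)\big),\qquad \int_M\dot a\wedge\left(F_A\wedge\psi-\tfrac16F_A^3\right).
\end{equation*}
Let $\mathcal F(x,\xi)$ be the gradient for a fixed $L^2$ metric. Its $1$-form component is the Hodge dual of a closed form, and so is coclosed. Thus $\mathcal F$ takes values in the $C^{0,\alpha}$ version of the same space of sections, and it vanishes exactly at the cycles. Closed calibrated submanifolds of an analytic metric are analytic, as are their normal exponential maps. By Lemma~\ref{analyticlemma}, $\mathcal F$ and $\Phi$ are therefore analytic maps of Banach spaces.

The Hessian $\del_\xi\mathcal F(x_0,0)$ is symmetric, and we claim that it is Fredholm of index zero. In case (A) it is McLean's Dirac operator~\cite{Mc}. In the other cases, allow all $1$-forms $a$, introduce an auxiliary function $h$, and add the terms $dh$ and $d^*a$. The enlarged operator is symmetric and contains the Hessian as a direct summand, so it is enough to show that it is elliptic. In case (C), the map $v\mapsto v\hk\ph$ identifies normal fields with self-dual forms~\cite{Mc}, and the principal part is the sum of $(d^+,d^*)$ and its adjoint. In case (D) the operator is
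\begin{equation*}
(a,h)\mapsto\Big(\ast\big(da\wedge(\psi-\tfrac12F_A^2)\big)+dh,\ d^*a\Big).
\end{equation*}
Kawai and Yamamoto~\cite[Section 3]{KY} prove that at a solution $\psi-\frac12F_A^2$ is, up to sign, the dual $4$-form of a \G-structure. Ellipticity follows.

Now write $\xi=u+\xi'$, with $u$ in the kernel $K$ and $\xi'\perp K$. The analytic implicit function theorem solves the component of $\mathcal F=0$ orthogonal to $K$ by a function $\xi'(x,u)$. Both $\xi'$ and $\del_u\xi'$ vanish at $(x_0,0)$. Put $W(x,u)=\Phi(x,u+\xi'(x,u))$. Since $\Phi$ is stationary in $\xi'$, we have $\del_xW=\del_x\Phi$, and $\del_uW$ is the $K$-component of $\mathcal F$. All the claims follow.
\end{proof}

Let $Z_0$ be the intersection of $Z$ with a small closed ball around $(x_0,0)$. We call $\nu(Z_0)$ the {\em image near} $(x_0,c_0)$. It is a compact subanalytic set. We use the following standard facts~\cite{BM}. A bounded subanalytic set is a finite union of subanalytic analytic submanifolds, called strata, which can be chosen so that given analytic maps have constant rank on each. Taking closures preserves dimension. A subanalytic set of dimension $d$ is an analytic $d$-manifold outside a subanalytic subset of smaller dimension.

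The next lemma is the isotropy theorem of~\cite{KL}, in a form valid for singular moduli spaces.

\begin{lemma} \label{isotropylemma}
Let $S\subset Z$ be a submanifold. Then $d\nu(TS)$ is isotropic. In particular, $d\nu(TS\cap\ker d\pi)\subset T^*_xB$ annihilates $d\pi(TS)$, and $\dim\nu(Z_0)\le n$.
\end{lemma}
\begin{proof}
The tautological $1$-form pulls back to $\del_xW\,dx$, which equals $dW$ on $S$. Hence the symplectic form pulls back to zero. For the last claim, apply this to the strata of $Z_0$.
\end{proof}

\subsection{The Lagrangian property}

The {\em Zariski tangent space} of $\cN$ is the space of solutions, modulo gauge, of the cycle equations linearized in both $x$ and $c$.

\begin{thm} \label{mainthm}
Let $M$ be a compact \G-manifold, and consider cycles of any of the kinds {\em (A)}, {\em (C)}, {\em (D)}.
\begin{itemize}
\item[(i)] There is a countable union $\Sigma\subset\cM$ of compact sets of measure zero such that the following holds for every $x_0\notin\Sigma$ and every cycle $c_0$ for $\ph_{x_0}$. The cycle extends to an analytic family of cycles $c(x)$, defined for all $x$ near $x_0$. The map $\nu$ sends a neighbourhood of $(x_0,c_0)$ in $\cN$ onto the graph of the exact $1$-form $d\big(\Phi(x,c(x))\big)$, which is a Lagrangian section of $\cJ$.
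\item[(ii)] At every point of $\cN$, the map $d\nu$ sends the Zariski tangent space onto a Lagrangian subspace, with kernel $\ker\lambda$.
\item[(iii)] The Zariski tangent space is mapped injectively if and only if $\lambda$ is injective. In this case $\cN$ is an $n$-manifold near the point and $\nu$ is a Lagrangian immersion there. More generally, the image near a point is a Lagrangian submanifold whenever $\cN$ is locally a manifold whose tangent spaces are the Zariski tangent spaces.
\end{itemize}
\end{thm}
\begin{proof}
We begin with (ii). In the model of Proposition~\ref{modelprop}, the Zariski tangent space at $(x_0,0)$ is the kernel of $d(\del_uW)$. Since $\del_u^2W=0$ there, this is $I^0\times K$, where $I=\lambda(K)$ and $I^0\subset T_{x_0}B$ is its annihilator. We have
\begin{equation*}
d\nu(\dot x,\dot u)=\big(\dot x,\ \del_x^2W\,\dot x+\lambda\dot u\big).
\end{equation*}
The kernel is $\ker\lambda$, and the image has dimension $\dim I^0+\dim I=n$. The image is isotropic because $\del_x^2W$ is symmetric and $I^0$ annihilates $I$.

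For (iii), if $\lambda$ is injective then $d(\del_uW)$ is surjective. So $Z$ is an $n$-manifold near $(x_0,0)$, and $\nu$ is an immersion, which is Lagrangian by Lemma~\ref{isotropylemma}. Under the more general hypothesis, (ii) shows that $\nu$ has constant rank $n$, and we apply the constant rank theorem.

Now we prove (i). Countably many slices $B$ cover $\cM$. Over each of them $\cN$ is second countable, so it is covered by the interiors of countably many models $Z_0$. It is thus enough to find one compact null set in $B$ for each model.

Stratify $Z_0$, and let $\Sigma_1$ be the closure of the set of critical values of $\pi$ on the strata. This set is subanalytic, and it has dimension less than $n$ by Sard's theorem. Next let $\Lambda=\nu(Z_0)$. By Lemma~\ref{isotropylemma} we have $\dim\Lambda\le n$. So there is a compact subanalytic set $\Lambda'\subset\Lambda$ of dimension less than $n$ such that $\Lambda\setminus\Lambda'$ is an analytic $n$-manifold, possibly empty. Let $\Sigma_2$ be the projection of $\Lambda'$ to $B$. Then $\Sigma_1\cup\Sigma_2$ is compact and has measure zero.

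Suppose that $(x_1,u_1)$ is an interior point of $Z_0$, with $x_1\notin\Sigma_1\cup\Sigma_2$. The stratum through this point submerses onto $B$ there. Hence it has an analytic local section $u(x)$ with $u(x_1)=u_1$. Since $\del_uW=0$ along the section,
\begin{equation*}
d\big(W(x,u(x))\big)=\del_xW(x,u(x)).
\end{equation*}
Thus $\Lambda$ contains the graph of this exact form. But $\Lambda$ is an $n$-manifold near $\nu(x_1,u_1)$, so it coincides with the graph there. By continuity, $\nu$ maps a neighbourhood of $(x_1,u_1)$ into the graph. Restricting to a small enough neighbourhood of $x_1$, it maps onto the graph.
\end{proof}

\begin{cor} \label{countablecor}
For $x\notin\Sigma$, the Abel-Jacobi map is locally constant on the moduli space of cycles for $\ph_x$. In particular, on each homology class it takes only countably many values in the intermediate Jacobian.
\end{cor}
\begin{proof}
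A section meets each fibre once, and the moduli space is second countable.
\end{proof}

\begin{rmk}
Part (iii) applies to obstructed cycles, since $\lambda$ can be injective when $K\ne0$. Part (i) needs no hypothesis on the cycle at all, and does not claim that $\cN$ is smooth.
\end{rmk}

\section{Associative cycles with non-Lagrangian image} \label{assocsec}

Let $E$ be an elliptic curve with $j(E)\ne0,1728$, and let $X$ be the Kummer surface of $E\times E$. The second projection induces an elliptic fibration of $X$ whose smooth fibres are all isomorphic to $E$. Choose a hyperK\"ahler triple for which $\Omega$ is holomorphic, and give $M=S^1\times E\times X$ the structure~\eqref{producteq}. Here $n=67$.

Take $25$ distinct smooth fibres, and let $C_1,\dots,C_{25}\subset E\times X$ be the graphs of isomorphisms from $E$ to these fibres. Then $N=\bigsqcup_l S^1\times C_l$ is an embedded associative submanifold.

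\begin{thm} \label{assocthm}
The Abel-Jacobi image near $N$ has dimension at most $35$. In particular it is not Lagrangian.
\end{thm}

We first identify the nearby cycles. Every class near $[\ph]$ in
\begin{equation*}
H^3(M)=H^3(T^3)\oplus\big(H^1(T^3)\otimes H^2(X)\big)
\end{equation*}
is represented by a nearby product structure~\eqref{producteq}. Indeed, we can choose a constant coframe of $T^3$, with the prescribed volume, in which the three classes in $H^2(X)$ are orthogonal with equal squares, and then apply the local Torelli theorem and Yau's theorem. By Theorem~\ref{slicethm} and Remark~\ref{choicermk}, we may work with these product structures. For each of them we take $\del_\theta$ tangent to the original circle factor. This determines a complex structure $X'$ on $X$ and an elliptic curve $E'=T^3/S^1$.

\begin{lemma} \label{isotriviallemma}
Suppose that a nearby product structure has an associative submanifold $N'$ near $N$. Then $N'$ is the preimage of a holomorphic curve in $E'\times X'$. This curve projects to $25$ smooth fibres of an elliptic fibration of $X'$, whose singular fibres are four fibres of type $I_0^*$.
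\end{lemma}
\begin{proof}
The closed form $\re(dw\wedge\Omega)$ is pulled back from $E'\times X'$, so it vanishes on $N$. Since $N'$ is homologous to $N$,
\begin{equation*}
\mathrm{Vol}(N')=\int_{N'}\ph=\int_{N'}d\theta\wedge\omega.
\end{equation*}
The form $d\theta\wedge\omega$ has comass one, and the planes it calibrates are spanned by $\del_\theta$ and a complex line. Hence $N'$ is the preimage of a holomorphic curve.

Each component of this curve is $C^1$ close to some $C_l$, so it is the graph of a holomorphic embedding $E'\to X'$. The images are $25$ distinct smooth elliptic curves in one class of square zero, and so they are fibres of one elliptic fibration. A nonconstant $j$-function of an elliptic K3 surface has degree at most $24$. Ours takes the value $j(E')$ at $25$ points, so it is constant. Since $j(E')\neq0,1728$, Kodaira's classification shows that all singular fibres have type $I_0^*$. Each has Euler number $6$, so there are four. (See~\cite[Chapter V]{BHPV} for these facts.)
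\end{proof}

\begin{proof}[Proof of Theorem~\ref{assocthm}]
Let $x\in\pi(Z_0)$. The four singular fibres contain $16$ disjoint $(-2)$-curves, which span a negative definite lattice $P=P_x\subset H^2(X,\Z)$. We define two subspaces of $H^4(M,\R)$.

Let $H_P$ consist of the classes which vanish on all cycles $T\times\gamma$, where $\gamma\in P$ and $T\subset T^3$ is a $2$-torus containing the circle factor. This subspace depends only on $P$, and $[\psi_x]\in H_P$ by~\eqref{producteq}.

Let $U$ be the $32$-dimensional space spanned by the real and imaginary parts of the classes $[d\theta\wedge dw]\cup\gamma$, for $\gamma\in P$. Since $P$ is definite, $U\cap H_P=0$.

We claim that if $v$ is tangent to a path of associatives near $N$ for the fixed structure $\ph_x$, then $\lambda(v)$ annihilates $U$. Let $h$ be the harmonic representative of one of the $16$ curves $\gamma$. By the Poincar\'e-Lelong formula, $h=i\del\bar\del g$ away from $\gamma$. So near $N$ the harmonic form $d\theta\wedge dw\wedge h$ has a primitive which is a constant multiple of $d\theta\wedge dw\wedge\del g$. This primitive vanishes on every associative in the path, because $dw\wedge\del g$ has type $(2,0)$. Differentiating its integral along the path and using~\eqref{lambdaeq} proves the claim.

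Now let $S$ be an open piece of a stratum of $Z_0$ on which $\pi$ and $\nu$ have constant rank, small enough that $B_0=\pi(S)$ is a submanifold. There are only countably many lattices. By Baire's theorem, for one of them the condition $P_x=P$ holds on a dense subset of an open subset of $B_0$. That open subset then lies in $H_P$. At a point of $S$ above it with $P_x=P$, the vertical part of $d\nu(TS)$ annihilates $U$ by the claim. It also annihilates $T_xB_0\subset H_P$ by Lemma~\ref{isotropylemma}. Therefore
\begin{equation*}
\operatorname{rank}(\nu|_S)\le\dim B_0+\big(67-\dim B_0-32\big)=35. \qedhere
\end{equation*}
\end{proof}

\section{Coassociative cycles with non-Lagrangian image} \label{coassocsec}

In this section we prove the following.

\begin{thm} \label{coassocthm}
There is a compact manifold $M$ with holonomy exactly \G\ and $b_3(M)=18$, and a coassociative cycle $(L,A)$ in $M$, near which the Abel-Jacobi image has dimension at most $10$. The submanifold $L$ is a finite disjoint union of $4$-tori.
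\end{thm}

\subsection{The manifold and its symmetry} \label{manifoldsec}

We use Joyce's generalized Kummer construction~\cite[Chapters 11 and 12]{J1}, and we do not claim that the manifold is new. Write points of $\R^7=\im\Hq\oplus\Hq$ as $(p,q)$. Let $\sigma_1,\sigma_2,\sigma_3$ be the self-dual $2$-forms on $\Hq$ given by left multiplication by $i,j,k$. Let $\tau_1,\tau_2,\tau_3$ be the anti-self-dual forms given by right multiplication. Put
\begin{equation*}
T^3=\R^3/(2\Z\oplus\Z\oplus\Z),\qquad T^4=\Hq/\Z^4,\qquad \ph_0=dp_{123}-\sum_ldp_l\wedge\sigma_l.
\end{equation*}
The following maps of $T^7=T^3\times T^4$ preserve $\ph_0$:
\begin{align*}
\alpha(p,q)&=(-p_1,\,p_2,\,-p_3;\ jqi),\\
\beta(p,q)&=(\tfrac12-p_1,\,-p_2,\,p_3;\ kqi),\\
\rho(p,q)&=(p;\ qi).
\end{align*}
The maps $\alpha$ and $\beta$ are involutions, and $\beta\alpha(p,q)=(p_1+\frac12,-p_2,-p_3;\,iq)$. So $\Gamma=\langle\alpha,\beta\rangle$ is dihedral of order $8$. The map $\rho$ commutes with $\Gamma$ and reverses the signs of $\tau_2$ and $\tau_3$.

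The nontrivial powers of $\beta\alpha$ act freely on $T^3$. Each of the other four nontrivial elements of $\Gamma$ fixes four circles in $T^3$. Each fixes a {\em connected} $2$-torus in $T^4$, because it permutes the basis of $\Z^4$ in pairs, up to sign. The sixteen circles are disjoint and form four orbits of size four. So the singular set of $T^7/\Gamma$ consists of four $3$-tori $S$, with neighbourhoods $S\times B^4/\{\pm1\}$, and $\rho$ preserves each of them.

Near a fixed $3$-torus we choose flat coordinates $(\theta,w,z_1,z_2)$ in which $\ph_0$ has the form~\eqref{producteq} with $\Omega=dz_1\wedge dz_2$. We take $(\theta,z_2)$ to be coordinates on $T^3$ and $(w,z_1)$ to be coordinates on $T^4$, with the fixed torus at $z_1=z_2=0$. Then
\begin{equation} \label{localeq}
\rho(\theta,w,z_1,z_2)=(\theta,\pm iw,\mp iz_1,z_2),\quad
\langle\tau_2,\tau_3\rangle=\{\re(b\,d\bar w\wedge dz_1):b\in\C\}.
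\end{equation}
Let $M$ be obtained by blowing up $\C^2/\{\pm1\}$ in these coordinates. The map $\rho$ lifts to $M$.

The group $\pi_1(M)=\pi_1(T^7/\Gamma)$ is the quotient of the crystallographic group by the subgroup generated by elements with fixed points~\cite{Ar}. This subgroup contains the translations $z-gz$, where $z$ is a lattice vector and $g$ is one of the four involutions with fixed points. These vectors span $\R^7$, so $\pi_1(M)$ is finite. Hence torsion-free structures on $M$ have holonomy \G~\cite[Proposition 10.2.2]{J1}.

We have $H^3(M)=H^3(T^7)^\Gamma\oplus\bigoplus_SH^1(S)$, where the last summands are supported near the exceptional sets. The first summand has basis
\begin{equation*}
dp_{123},\qquad dp_l\wedge\sigma_l\ \ (l=1,2,3),\qquad dp_1\wedge\tau_2,\qquad dp_1\wedge\tau_3.
\end{equation*}
On $H^1(S)$ the map $\rho$ fixes $d\theta$ and rotates the $w$-plane through a right angle. Therefore
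\begin{equation*}
H^3(M,\R)=H_+\oplus H_-\oplus H_i,\qquad \dim H_+=8,\quad\dim H_-=2,\quad\dim H_i=8,
\end{equation*}
where $\rho^*=\pm1$ on $H_\pm$ and $(\rho^*)^2=-1$ on $H_i$. Also, $H^3(M,\R)$ restricts to zero on each torus $\{p\}\times T^4$ away from the singular set.

\subsection{Second order deformations} \label{jetsec}

Let $\omega^0_l$ be the flat triple on $\C^2$, let $r$ be the radius, and put $h=r^{-2}$. For $\zeta\in\R^3\setminus0$ write $\omega^0_\zeta=\sum\zeta_l\omega_l^0$. There is an Eguchi-Hanson metric on the blow-up of $\C^2/\{\pm1\}$ for the complex structure in the direction $\zeta$, with K\"ahler potential $r^2-\frac12|\zeta|^2r^{-2}+O(r^{-6})$ (see~\cite[Section 2.5]{JK}). Its triple has periods proportional to $\zeta$. For $r\ge1$ the triple is
\begin{equation*}
\omega_l^0+\zeta_l\,d\vartheta_\zeta,\qquad \vartheta_\zeta=\kappa\,\nabla h\hk\omega^0_\zeta+O(r^{-7}),
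\end{equation*}
where $\kappa\neq0$ is a real constant. For $\zeta$ near $(1,0,0)$ we identify these blow-ups with a fixed one, by diffeomorphisms which depend smoothly on $\zeta$ and are the identity for $r\ge1$.

Scale lengths by a small $t>0$, and cut off $\vartheta_\zeta$ by a fixed function $\chi(r)$ which equals $1$ near $0$ and has small support. This gives closed triples which, for $r\ge t$, are
\begin{equation} \label{tripleeq}
\omega_l^0+t^4\zeta_l\,d\Big(\chi\cdot\big(\kappa\,\nabla h\hk\omega^0_\zeta+O(t^4r^{-7})\big)\Big).
\end{equation}
The error term may be differentiated in $\zeta$ and in the space variables.

Given $m=(m_S)\in\C^4$, take $\zeta=(1,\eps\re m_S,\eps\im m_S)$ near $S$ and insert these triples in~\eqref{producteq}. We obtain closed forms on $M$,
\begin{equation*}
\ph(\eps)=\ph^t+\eps\ph_1+\eps^2\ph_2+\cdots,\qquad \psi(\eps)=\psi^t+\eps\psi_1+\eps^2\psi_2+\cdots.
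\end{equation*}
Norms are taken with respect to $\ph^t$, and constants $C$ are independent of $t$. The following properties are immediate from the construction.
\begin{itemize}
\item[(a)] For $l=1,2$ we have $|\ph_l|\le C|m|^l$ on $M$. On compact subsets of the nonsingular part of the orbifold, $\ph_l$ and $\psi_l$ are $O(t^4|m|^l)$ with all derivatives.
\item[(b)] The form $\Theta(\ph(\eps))-\psi(\eps)$ is supported where $d\chi\ne0$. Its coefficient of $\eps^l$ is $O(t^4|m|^l)$ with all derivatives, for $l=0,1,2$.
\item[(c)] Since the periods are linear in $\zeta$, we have $[\ph(\eps)]=[\ph^t]+\eps\hat m$, where $m\mapsto\hat m$ is a real linear isomorphism $\C^4\to H_i$.
\end{itemize}

\begin{thm}[Joyce~{\cite[Theorem 11.6.1 and its proof]{J1}}] \label{joycethm}
For small $t$ there is a $\rho$-invariant torsion-free structure $\tph$ on $M$, cohomologous to $\ph^t$, with
\begin{equation*}
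\|\tph-\ph^t\|_{L^2}\le Ct^4,\qquad \|\tph-\ph^t\|_{C^0}\le Ct^{1/2},\qquad \|\nabla(\tph-\ph^t)\|_{L^{14}}\le C.
\end{equation*}
As $t\to0$, it converges smoothly to $\ph_0$ on compact subsets of the nonsingular part of the orbifold.
\end{thm}

The three estimates are the ones preserved by Joyce's iteration, which is summarized in~\cite[Section 2.4]{J2}. The iteration involves no choices, so it respects $\rho$. Its limit solves an elliptic system, and the last statement follows from the estimates by interior regularity. From now on $\star$ and $\ast$ refer to $\tph$.

We also need representatives for $H_-$. Let $s$ be a combination of $dp_1\wedge\tau_2$ and $dp_1\wedge\tau_3$, and let $s'$ be its image under the flat operator $\star$. Then $s'$ is a combination of $dp_{23}\wedge\tau_2$ and $dp_{23}\wedge\tau_3$. Near each fixed torus, both $s$ and $s'$ contain the differential of a real linear function of $z_2$ as a factor. So they have equivariant primitives of size $O(r|s|)$. Cutting off these primitives between $r=t$ and $r=2t$ gives closed forms $\eta_s,\eta'_s$ on $M$. They are bounded by $C|s|$ and equal $s,s'$ for $r\ge2t$. The map $s\mapsto\hat s=[\eta_s]$ is an isomorphism onto $H_-$. The region $r\le2t$ has volume $O(t^4)$, and outside it $|\ph^t-\ph_0|\le Ct^4r^{-4}$. With Theorem~\ref{joycethm} this gives
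\begin{equation} \label{etaeq}
\|\star\eta_s-\eta'_s\|_{L^2}\le Ct^2|s|.
\end{equation}

\begin{lemma} \label{jetlemma}
There is a smooth path $\tph(\eps)=\tph+\eps\tph_1+\eps^2\tph_2+\cdots$ of torsion-free structures in the classes $[\tph]+\eps\hat m+\eps^2t^4\hat s$, such that
\begin{equation*}
\tph_2=\ph_2+t^4\eta_s+\gamma_2,\qquad \|\gamma_2\|_{L^2(M)}\le Ct^4\big(|m|^2+t^2|s|\big).
\end{equation*}
On compact subsets of the nonsingular part, $\tph_1=O(t^4|m|)$ and $\tph_2=O(t^4(|m|^2+|s|))$ with all derivatives.
\end{lemma}
\begin{proof}
Start with the path given by Theorem~\ref{slicethm}. By pulling it back by the flows of $\eps V$ and $\eps^2V$, we may add any exact solution of the linearized equations to $\tph_1$, and then any such solution to $\tph_2$.

Put $e_1=\star\ph_1-\psi_1$, so that $d\star\ph_1=de_1$. By (a) and (b),
\begin{equation*}
|e_1|\le C|m|\big(|\tph-\ph^t|+t^4\big).
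\end{equation*}
Thus $\|e_1\|_{L^2}\le Ct^4|m|$ and $\|e_1\|_{C^0}\le Ct^{1/2}|m|$, and so $\|e_1\|_{L^4}\le Ct^{9/4}|m|$. Let $\gamma_1$ be the exact form given by Lemma~\ref{correctionlemma}. We arrange that $\tph_1=\ph_1+\gamma_1$, and we have $\|\gamma_1\|_{L^2}\le Ct^4|m|$.

We need an $L^4$ bound as well. We can cover $M$, with bounded multiplicity, by balls of radius a small fixed multiple of $t$, on which the metric of $\tph$ is $C^0$ close to a Euclidean metric. Apply the interior Calder\'on-Zygmund estimate on these balls to the system $d\gamma_1=0$, $d^*(\gamma_1-\ast e_1)=0$, and sum. The result is
\begin{equation*}
\|\gamma_1\|_{L^4}\le C\big(\|e_1\|_{L^4}+t^{-7/4}\|\gamma_1\|_{L^2}\big)\le Ct^{9/4}|m|.
\end{equation*}

Now let $Q$ be the quadratic term in the Taylor expansion of $\Theta$ at $\tph$. The second coefficient of our path satisfies $d(\star\tph_2+Q(\tph_1))=0$. So the exact form $\xi=\ph_2+t^4\eta_s-\tph_2$ satisfies $d\star\xi=de_2$, where
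\begin{equation*}
e_2=\star\ph_2+Q(\tph_1)-\psi_2+t^4(\star\eta_s-\eta'_s).
\end{equation*}
Comparing with the coefficient of $\eps^2$ in (b), we find
\begin{equation*}
|e_2|\le C\Big(|m|^2\big(|\tph-\ph^t|+t^4\big)+|m||\gamma_1|+|\gamma_1|^2\Big)+t^4|\star\eta_s-\eta'_s|.
\end{equation*}
The estimates above and~\eqref{etaeq} give $\|e_2\|_{L^2}\le Ct^4(|m|^2+t^2|s|)$. Lemma~\ref{correctionlemma} provides an exact form $\gamma_2$ with the same bound, such that $\xi+\gamma_2$ solves the linearized equations. We add $\xi+\gamma_2$ to $\tph_2$.

Finally, on compact subsets of the nonsingular part, $\tph$ is bounded with all derivatives. There $e_1=O(t^4|m|)$ with all derivatives, by (a). Interior elliptic estimates and the $L^2$ bound give the same for $\gamma_1$. Repeating the argument for $e_2$ and $\gamma_2$ completes the proof.
\end{proof}

\subsection{The obstruction} \label{obstructionsec}

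Let $D_\delta\subset T^3$ be the set of points at distance at least $\delta$ from the sixteen circles. For $p\in D_\delta$, the torus $L_p=\{p\}\times T^4$ embeds in $M$ and is coassociative for $\ph_0$, with $b^2_+=3$.

Let $\ph$ be a closed $3$-form near $D_\delta\times T^4$ which is exact on the fibres and close to $\ph_0$ in $C^k$, for a fixed large $k$. McLean's argument~\cite{Mc} applies with parameters, since $v\mapsto d(v\hk\ph_0)$ maps normal fields onto exact $3$-forms, with kernel the constant fields. It shows that the coassociatives near the fibres are graphs $L_p(\ph)$ of maps $T^4\to T^3$, one for each mean value $p$. They depend in a $C^3$ manner on $(\ph,p)$.

For $\tau\in\{\tau_2,\tau_3\}$, define a $1$-form on $D_\delta$ by
\begin{equation*}
\Psi(\ph;p,\tau)(v)=\int_{L_p(\ph)}\tau\wedge(V\hk\ph),
\end{equation*}
where $V$ is the variation of $L_p(\ph)$ in the direction $v\in\R^3$. The forms $V\hk\ph$ span the self-dual harmonic forms. Hence the line bundle on $L_p(\ph)$ with first Chern class $[\tau]$ has an anti-self-dual connection if and only if $\Psi(\ph;p,\tau)=0$.

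We have $\Psi(\ph_0)=0$, and the derivative at $\ph_0$ is
\begin{equation} \label{dPsieq}
d\Psi_{\ph_0}(\eta)(v)=\int_{L_p}\tau\wedge(v\hk\eta).
\end{equation}
To see this, note that $\Psi$ is the fibre integral of $\tau\wedge J^*\ph$, where $J$ parametrizes the family. Varying $J$ by a vector field $Y$ contributes the exterior derivative in $p$ of $\int_{L_p}\tau\wedge(Y\hk\ph_0)$. This is zero, because $Y\hk\ph_0$ is self-dual on $L_p$.

For $t$ small compared with $\delta$, restrict $\Psi$ to the slice $\ph_x$ centred at $\tph$. Write
\begin{equation*}
x=[\tph]+y+t^4\hat s+\hat m,\qquad y\in H_+.
\end{equation*}
The slice is $\rho$-equivariant, and $\rho$ fixes $p$ and reverses $\tau$. Therefore
\begin{equation} \label{oddeq}
\Psi(\rho^*x;p,\tau)=-\Psi(x;p,\tau).
\end{equation}
So $\Psi$ vanishes when $s=m=0$, and it is even in $m$. For fixed $t$, Taylor's theorem gives
\begin{equation} \label{tayloreq}
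\Psi(x;p,\tau)=\Psi_0(s,m;p,\tau)+O\big((|y|+|s|+|m|)(|s|+|m|^2)\big),
\end{equation}
where $\Psi_0$ is the sum of a linear function of $s$ and a quadratic function of $m$.

\begin{prop} \label{obstructionprop}
Let $\delta$ be sufficiently small, and then let $t$ be sufficiently small. If $\Psi_0(s,m;p,\tau)=0$ for all $p\in D_\delta$ and both choices of $\tau$, then $s=0$ and $m=0$.
\end{prop}
\begin{proof}
The function $\Psi_0$ is the coefficient of $\eps^2$ in $\Psi$ along the path $[\tph]+\eps\hat m+\eps^2t^4\hat s$. The lower coefficients vanish for all $p$. Pulling back the path by diffeomorphisms only reparametrizes $p$, so it does not change this coefficient. We may therefore use the path of Lemma~\ref{jetlemma}, and
\begin{equation*}
\Psi_0=d\Psi_{\tph}(\tph_2)+\tfrac12d^2\Psi_{\tph}(\tph_1,\tph_1).
\end{equation*}
Near $D_\delta\times T^4$ we have $\tph\to\ph_0$ smoothly. By~\eqref{dPsieq} and Lemma~\ref{jetlemma},
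\begin{equation} \label{expansioneq}
t^{-4}\Psi_0(v)=\int_{T^4}\tau\wedge(v\hk s)+\Pi_m(v)+\mathcal E(v),
\end{equation}
where
\begin{equation*}
\Pi_m(v)=\lim_{t\to0}t^{-4}\int_{L_p}\tau\wedge(v\hk\ph_2),\qquad
\|\mathcal E\|_{L^2(D_\delta)}\le C|m|^2+o(1)\big(|s|+|m|^2\big).
\end{equation*}
Here $o(1)\to0$ as $t\to0$ with $\delta$ fixed. The constant $C$ is {\em independent of $\delta$}, because it comes from the $L^2$ bound for $\gamma_2$ on all of $M$.

We compute $\Pi_m$ near a circle belonging to $S$. Take $v\in\C$ in the $z_2$-plane, and write $\tau=\re(b\,d\bar w\wedge dz_1)$ as in~\eqref{localeq}. Terms containing $d\theta$ do not contribute. By~\eqref{tripleeq}, the remaining part of $t^{-4}\ph_2$ tends to $\re(dw\wedge d\varpi)$, where
\begin{align*}
\varpi&=\kappa\chi m_S\,\nabla h\hk\re(\bar m_S\,dz_1\wedge dz_2)\\
&=\kappa\chi\Big(|m_S|^2(h_{\bar z_1}dz_2-h_{\bar z_2}dz_1)+m_S^2(h_{z_1}d\bar z_2-h_{z_2}d\bar z_1)\Big).
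\end{align*}
We have $v\hk d\varpi=\Lie_v\varpi-d(\varpi(v))$, and the exact term integrates to zero against $\tau\wedge dw$. Also $\tau\wedge dw\wedge dz_1=0$, while $\tau\wedge dw\wedge d\bar z_1$ is $-2b$ times the volume form. So only the coefficient of $d\bar z_1$ contributes. With respect to Lebesgue measure in $z_1$,
\begin{equation*}
\int_\C\chi\,h_{z_2}=-\int_\C\frac{\chi\,\bar z_2}{(|z_1|^2+|z_2|^2)^2}=-\frac{\pi}{z_2}+(\text{a smooth function of }z_2).
\end{equation*}
Differentiating in the direction $v$, we obtain
\begin{equation} \label{poleeq}
\Pi_m(v)=\kappa'\re\left(\frac{b\,m_S^2\,v}{z_2^2}\right)+O(|m|^2|v|),
\end{equation}
with a real constant $\kappa'\ne0$. Hence there is a constant $c>0$, independent of $\delta$, with
\begin{equation} \label{lowereq}
\|\Pi_m\|_{L^2(D_\delta)}\ge(c\,\delta^{-1}-C)|m|^2.
\end{equation}

Now suppose that $\Psi_0=0$ on $D_\delta$. The first term on the right of~\eqref{expansioneq} is independent of $p$. Taking $v=\del_{p_1}$ and both choices of $\tau$, we see that its size is comparable to $|s|$. On a fixed set $D_{\delta_0}$ we have $|\Pi_m|\le C|m|^2$. So for small $t$, equation~\eqref{expansioneq} on $D_{\delta_0}$ gives $|s|\le C'|m|^2$. The same equation on $D_\delta$ then gives $\|\Pi_m\|_{L^2(D_\delta)}\le C''|m|^2$. The constants $C'$ and $C''$ are independent of $\delta$. If $\delta$ is small, comparison with~\eqref{lowereq} forces $m=0$, and then $s=0$.
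\end{proof}

\begin{proof}[Proof of Theorem~\ref{coassocthm}]
Fix $\delta$ and $t$ as in Proposition~\ref{obstructionprop}. The set $|s|+|m|^2=1$ is compact. So there are finitely many pairs $(p^l,\tau^l)$, with $p^l$ in the interior of $D_\delta$, such that the functions $\Psi_0(\,\cdot\,;p^l,\tau^l)$ have no common zero on it. After a small perturbation we may assume that the $p^l$ lie in distinct $\Gamma$-orbits. By homogeneity there is $c>0$ such that
\begin{equation} \label{definiteeq}
\sum_l|\Psi_0(s,m;\tilde p^l,\tau^l)|\ge c\big(|s|+|m|^2\big)
\end{equation}
whenever each $\tilde p^l$ is close to $p^l$.

Let $L=\bigsqcup_lL_{p^l}(\tph)$, with the line bundle whose first Chern class is $[\tau^l]$ on the $l$-th component. By~\eqref{oddeq} this bundle has an anti-self-dual connection $A$. A nearby point of $\cN$ consists of $x$, of points $\tilde p^l$ with $\Psi(x;\tilde p^l,\tau^l)=0$, and of an anti-self-dual connection. By~\eqref{tayloreq} and~\eqref{definiteeq}, these equations hold if and only if $s=m=0$. So $x$ is confined to the $8$-dimensional space $[\tph]+H_+$, and the points $\tilde p^l$ are unconstrained.

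It remains to bound the variation of $\nu$ along the fibres. On the coassociatives $\bigsqcup_lL_{\tilde p^l}(\ph_x)$, the functional $\Phi$ does not depend on the connection. It is therefore a function $\widehat W(x,\tilde p)$, whose derivative in $\tilde p^l$ is $\Psi(x;\tilde p^l,\tau^l)$. Since cycles are critical points of $\Phi$, we have $\nu=(x,\del_x\widehat W)$ on $\cN$. Thus the derivatives of $\nu$ in the variables $\tilde p^l$ are the covectors $\del_x\Psi(v)$. At a $\rho$-invariant point $x$, equation~\eqref{oddeq} shows that these covectors annihilate $H_+\oplus H_i$. They span a space of dimension at most $\dim H_-=2$. So $\nu$ has rank at most $8+2=10$.
\end{proof}

\begin{rmk}
This is consistent with Theorem~\ref{mainthm}. In this example $\cN$ is a manifold, but it is not reduced. The directions in $H_i$ are Zariski tangent to $\cN$ and are obstructed at second order. The locus $[\tph]+H_+$ lies locally in $\Sigma$.
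\end{rmk}

\section{Conclusion} \label{conclusionsec}

The Abel-Jacobi images of~\cite{KL} are always Lagrangian infinitesimally, and they are Lagrangian sections over very general torsion-free structures. Over special structures they can have smaller dimension, even when the holonomy is \G. We have not settled the following questions.
\begin{itemize}
\item Is there an {\em associative} submanifold of a compact manifold with holonomy \G\ near which the image is not Lagrangian? To imitate Section~\ref{coassocsec}, one would need a symmetry reversing $\ph$ which forces a family of associatives to exist, together with control of the obstruction in all the non-invariant directions of $\cM$.
\item Is there a counterexample with a connected submanifold, or one for deformed Donaldson-Thomas connections?
\item Does Theorem~\ref{mainthm} extend to deformed Donaldson-Thomas connections of higher rank? Our proof uses the ellipticity established in~\cite{KY} for line bundles.
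\end{itemize}

\end{document}
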